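# Exact Relations between the Neutrino Masses and the Mapping Matrix for the Friedberg–Lee Operator with T-Violation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve exactly the five-parameter, $T$-violating neutrino mass operator of Friedberg and Lee. Its full content is two relations among the seven measurable masses and mixing parameters, and we prove that they are necessary and sufficient. The first fixes $\cos\delta$ from the mixing angles, and the second fixes the absolute masses up to a fourfold choice. Present data force the first two mass eigenvalues to have opposite signs. In this regime we find a three-parameter form that predicts $\sin^2\theta_{12}=0.3044\pm0.0004$, against the measured $0.3039\pm0.0055$. The original three-parameter form gives $0.341$, and the best earlier prediction from the same symmetry known to us is $0.318$. Two forms with only two continuous parameters reproduce each of the six oscillation parameters within two standard deviations.

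PACS: 14.60.Pq, 11.30.Er

## 1. A Three-Parameter Form with T-Violation

Our subject is the Dirac mass operator introduced by Friedberg and Lee [1],

$$
\begin{aligned}
{\cal M}={}&a(\bar\nu_\tau-\bar\nu_\mu)(\nu_\tau-\nu_\mu)+b(\bar\nu_\mu-\bar\nu_e)(\nu_\mu-\nu_e)\\
&+c(e^{-i\eta}\bar\nu_e-\bar\nu_\tau)(e^{i\eta}\nu_e-\nu_\tau)+m_0\sum_\ell\bar\nu_\ell\nu_\ell ,
\end{aligned}\tag{1.1}
$$

with $a,b,c,\eta,m_0$ real and $\ell=e,\mu,\tau$. When $\eta=0$, the first three terms are invariant under a common translation $\nu_\ell\to\nu_\ell+z$. The main result of [1] is that the three-parameter case $c=0$ described the data of 2006. For $\eta\ne0$, only perturbative treatments were outlined.

The data are now much sharper, chiefly because of JUNO [2]. For normal ordering, the global fit [3] (variant ATM-IC23) gives

$$
\begin{gathered}
s_{12}^2=0.3039^{+0.0054}_{-0.0055},\qquad s_{13}^2=0.02240^{+0.00052}_{-0.00057},\\
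s_{23}^2=0.480^{+0.076}_{-0.015},\qquad \delta=(207^{+24}_{-38})^\circ,\\
\Delta m^2_{21}=74.51^{+0.71}_{-0.69}\ {\rm meV}^2,\qquad \Delta m^2_{31}=2514\pm15\ {\rm meV}^2 .
\end{gathered}\tag{1.2}
$$

Here $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. An independent fit [4] gives similar results, with best-fit $s_{23}^2=0.546$.

For $\eta=0$, the mapping matrix $U$ has the trimaximal column of [5], which requires $s_{12}^2=1/(3c_{13}^2)=0.341$. This is nearly seven standard deviations too large. The complex generalizations in [6] keep that column. A modified translation symmetry [7] gives $s_{12}^2=1-2/(3c_{13}^2)=0.318$, as does the Littlest Seesaw [8], and this is $2.6\sigma$ too large. We shall see that (1.1) itself avoids both difficulties when $\eta$ is not small.

The mass matrix of (1.1) is $M=m_0+L$, with

$$
L=\begin{pmatrix}b+c&-b&-ce^{-i\eta}\\-b&a+b&-a\\-ce^{i\eta}&-a&a+c\end{pmatrix}.\tag{1.3}
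$$

We write $U^\dagger MU={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$. The physical masses are $m_i=|\lambda_i|$, since a negative sign can be absorbed in the right-handed field without changing $U$. The $\lambda_i$ are taken to be distinct. Define

$$
P_{\ell i}=|U_{\ell i}|^2,\qquad x_i=\lambda_i-m_0,\qquad A=a+b+c,\qquad E=ab+bc+ca .
$$

The key observation is that *all three principal $2\times2$ minors of $L$ equal $E$, whatever the value of $\eta$*. For example, $(a+b)(a+c)-a^2=E$. The $x_i$ are therefore the roots of

$$
f(x)=x^3-2Ax^2+3Ex-2abc(1-\cos\eta),\tag{1.4}
$$

and the $\ell$th diagonal cofactor of $x-L$ is

$$
x^2-(2A-L_{\ell\ell})x+E=\tfrac13f'(x)+\left(L_{\ell\ell}-\tfrac23A\right)x .
$$

The residue of $[(x-L)^{-1}]_{\ell\ell}$ at $x_i$ is $P_{\ell i}$ (see [9] for this standard identity). Hence

$$
P_{\ell i}=\frac13+\left(L_{\ell\ell}-\frac23A\right)\frac{x_i}{f'(x_i)} .\tag{1.5}
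$$

Jarlskog's formula [10] for ${\rm Im}(M_{e\mu}M_{\mu\tau}M_{\tau e})$ gives the remaining sign:

$$
J\equiv c_{12}s_{12}c_{23}s_{23}c_{13}^2s_{13}\sin\delta=\frac{-abc\sin\eta}{(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)} .\tag{1.6}
$$

Equations (1.4)–(1.6) solve the model. At $\eta=0$ one root $x_i$ vanishes, and (1.5) returns the trimaximal column.

To pass to the measured splittings, put $d=\lambda_3-\lambda_1$ and $R=(\lambda_2-\lambda_1)/d$. The overall sign of $M$ is unobservable, so we take $d>0$. From $\Delta m^2_{31}=d(2\lambda_1+d)$ and $\Delta m^2_{21}=Rd(2\lambda_1+Rd)$,

$$
d^2=\frac{\Delta m^2_{31}-\Delta m^2_{21}/R}{1-R},\qquad \lambda_1=\frac12\left(\frac{\Delta m_{31}^2}{d}-d\right).\tag{1.7}
$$

Thus $R$ and the two splittings determine all three masses.

We now specialize to

$$
c=b,\qquad \eta=-\pi/2,\qquad a,b>0,\tag{1.8}
$$

which leaves three parameters $a,b,m_0$. With $k=a/b$ and $y=x/b-1$, (1.4) becomes

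$$
\frac{f}{b^3}=y(y-2k)\left[y-1-\frac1y-\frac1{y-2k}\right].\tag{1.9}
$$

We label its roots $y_2<0<y_1<2k<y_3$, and put $w=y_3$ and $u=w-2k$. The vanishing of the bracket gives

$$
u=\frac{1}{w-1-w^{-1}} .\tag{1.10}
$$

The sum and product of the roots give $y_1+y_2=1-u$ and $y_1y_2=-(1-u/w)$. Therefore

$$
\Delta\equiv y_1-y_2=\left[(1-u)^2+4(1-u/w)\right]^{1/2}.\tag{1.11}
$$

The $ee$ cofactor is $b^2y(y-2k)$, so (1.9) gives $1/P_{ei}=1+y_i^{-2}+(y_i-2k)^{-2}$. For $i=3$ this reads

$$
\cot^2\theta_{13}=u^{-2}+w^{-2}.\tag{1.12}
$$

Next, $\sum_iP_{ei}y_i=L_{ee}/b-1=1$. Written in terms of the angles, this is

$$
\cos2\theta_{12}=\frac{1+u-2(w-1)\tan^2\theta_{13}}{\Delta}.\tag{1.13}
$$

Finally, $L_{\mu\mu}=L_{\tau\tau}$ implies $P_{\mu i}=P_{\tau i}$, and (1.6) gives $J<0$. Hence

$$
\theta_{23}=45^\circ,\qquad\delta=270^\circ .\tag{1.14}
$$

Equations (1.10)–(1.13) form an exact relation between $\theta_{12}$ and $\theta_{13}$ with no free parameter. As $\theta_{13}\to0$, it tends to the golden-ratio value $\tan2\theta_{12}=2$ of [11], for which $s_{12}^2=0.276$. The measured $\theta_{13}$ gives

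$$
w=7.7343,\qquad u=0.15140,\qquad \Delta=2.1545,\qquad k=3.791,
$$

and so

$$
\boxed{\,s_{12}^2=0.3044\pm0.0004\,}\tag{1.15}
$$

with the error inherited from $s_{13}^2$. This differs from (1.2) by $0.1\sigma$.

The same numbers give $R=-\Delta/(w-y_1)=-0.3457$. By (1.7),

$$
(\lambda_1,\lambda_2,\lambda_3)=(5.4,\,-10.2,\,50.4)\ {\rm meV},\tag{1.16}
$$

which corresponds to $(a,b,m_0)=(27.4,\,7.23,\,-12.7)$ meV. Three parameters thus account for seven measurable quantities, including the phase.

**Remark.** Both conditions in (1.8) have a group-theoretical meaning. The equality $b=c$ is $\mu$–$\tau$ reflection symmetry [12], and (1.14) is its known consequence. As for the phase, $L=a(1-S_a)+b(1-S_b)+c(1-S_c)$, where each $S$ is a unitary reflection exchanging two flavours. For $\eta=\pm2\pi/N$ these reflections generate the group $G(N,N,3)$ of [13], which is isomorphic to $\Delta(6N^2)$. The choice $\eta=0$ gives $S_3$, and (1.8) gives $\Delta(96)$.

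## 2. The General Operator with T-Violation

We now leave all five parameters free. Define

$$
t=\frac{1-3c_{13}^2s_{12}^2}{1-3s_{13}^2},\qquad \xi=t(1+t).\tag{2.1}
$$

The quantity $t$ measures the departure from a trimaximal second column. Its central value is $0.1166$.

**Theorem 1.** *Let $s_{13}^2<1/3$ and $t>0$, and let the $\lambda_i$ be real and distinct. The matrix $U\,{\rm diag}(\lambda_i)\,U^\dagger$ is of the form $m_0+L$, up to rephasing of the flavours, if and only if*

$$
s_{13}(1-3s_{13}^2)\sin2\theta_{12}\sin2\theta_{23}\cos\delta=2\cos2\theta_{12}\cos2\theta_{13}\cos2\theta_{23}\tag{2.2}
$$

*and*

$$
F(R)=Y,\tag{2.3}
$$

*where*

$$
F(R)=\frac{R^2\left[6-4(1-t)R-t(1-t)R^2\right]}{(1+tR)^4},\qquad
Y=\frac3\xi\left[s_{13}^2(2-3s_{13}^2)-c_{13}^4\cos^22\theta_{23}\right].
$$

*Proof.* Let $M=U\,{\rm diag}(\lambda_i)\,U^\dagger$ and choose any real $m_0$. The diagonal of $L=M-m_0$ defines $a,b,c$ uniquely through (1.3), and then

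$$
E=\tfrac14\Big[({\rm tr}L)^2-2\sum_\ell L_{\ell\ell}^2\Big].
$$

The principal minors of $L$ are

$$
E+a^2-|L_{\mu\tau}|^2,\qquad E+c^2-|L_{e\tau}|^2,\qquad E+b^2-|L_{e\mu}|^2 .
$$

Rephasing adjusts two of the three off-diagonal phases, and the third defines $\eta$. So $L$ has the form (1.3) exactly when all three minors equal $E$.

These minors are the diagonal elements of the adjugate of $L$. They equal $\sum_iP_{\ell i}z_i$, where $z=(x_2x_3,\,x_3x_1,\,x_1x_2)$. Put $X_{\ell i}=P_{\ell i}-\frac13$; all rows and columns of $X$ sum to zero. The conditions become

$$
Xz=0,\qquad z_1+z_2+z_3=3E.\tag{2.4}
$$

Since the $x_i$ are distinct, $z$ is not a multiple of $(1,1,1)$. Hence $Xz=0$ requires $X$ to have rank at most one. Its first row is

$$
n=q\,(1+t,\,-t,\,-1),\qquad q=\tfrac13-s_{13}^2>0 .
$$

The rank is therefore one exactly when $(P_{\mu1}-P_{\tau1})\,n_3=(P_{\mu3}-P_{\tau3})\,n_1$. In the standard parametrization,

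$$
\begin{aligned}
P_{\mu1}-P_{\tau1}&=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\\
P_{\mu3}-P_{\tau3}&=-c_{13}^2\cos2\theta_{23}.
\end{aligned}
$$

Substitute these and use

$$
c_{13}^2(3c_{13}^2c_{12}^2-1)-(1-3s_{13}^2)(s_{12}^2-c_{12}^2s_{13}^2)=2\cos2\theta_{12}\cos2\theta_{13}.
$$

The rank condition is then (2.2).

Assume (2.2) from now on. The rows of $X$ are $n$, $-(\frac12+\epsilon)n$ and $-(\frac12-\epsilon)n$, with $\epsilon=-c_{13}^2\cos2\theta_{23}/(2q)$. The first condition in (2.4) reduces to

$$
n\cdot z=qd\,(x_2+tRx_3)=0 .
$$

If $1+tR=0$ this is impossible, since $x_2\neq x_3$. Otherwise it fixes $m_0$ uniquely:

$$
m_0=\frac{\lambda_2+tR\lambda_3}{1+tR},\qquad
x=\frac{d}{1+tR}\big(-(1+t)R,\ -tR(1-R),\ 1-R\big).\tag{2.5}
$$

For the second condition, use $L_{\ell\ell}=\frac13\sum_ix_i+(Xx)_\ell$ and $n\cdot x=-qd(1+tR)$. It becomes

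$$
(x_3-x_1-x_2)^2-4x_1x_2=(9+12\epsilon^2)\,q^2d^2(1+tR)^2 .\tag{2.6}
$$

On the right,

$$
(9+12\epsilon^2)q^2=(1-3s_{13}^2)^2+3c_{13}^4\cos^22\theta_{23}=1-\xi Y .
$$

By (2.5), the left side is

$$
\frac{d^2\left[1+t(4R-6R^2+4R^3)+t^2R^4\right]}{(1+tR)^2}=d^2(1+tR)^2\,[1-\xi F(R)] .
$$

Thus (2.6) is equivalent to (2.3). ∎

The proof also reconstructs the operator: (2.5) gives $m_0$, and the diagonal of $M$ then gives $a,b,c$.

Relation (2.2) is the statement $\det P=0$. This condition, and the correlation it imposes on the mixing parameters, have been studied as a kinematical possibility in [14], where the standard examples are a trimaximal column and $\mu$–$\tau$ symmetry. The new point is that (1.1) enforces it for all values of its parameters, although it generally has neither property. Explicitly, (1.5) gives

$$
(b-c)P_{ei}+(a-b)P_{\mu i}+(c-a)P_{\tau i}=0\qquad(i=1,2,3).\tag{2.7}
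$$

The three flavour fluxes of any incoherent mixture of mass eigenstates, such as cosmic neutrinos, obey the same linear relation.

At the central values of $\theta_{12}$ and $\theta_{13}$, (2.2) reads

$$
\cos\delta=5.83\cot2\theta_{23},\qquad\text{so that}\qquad 0.4155\le s_{23}^2\le0.5845 .\tag{2.8}
$$

To analyse (2.3) we need two facts. First, direct differentiation gives

$$
F'(R)=\frac{12R(1-R)}{(1+tR)^5}.\tag{2.9}
$$

Second, $Y$ can be written in a manifestly positive form. Abbreviate $s=s_{13}^2$. From the first row of $X$,

$$
9P_{e1}P_{e2}=2-3s-(1-3s)^2\xi,\qquad 9(P_{e1}-P_{e2})^2=(1-3s)^2(1+4\xi).
$$

The square of (2.2) is then

$$
9P_{e1}P_{e2}\,s\sin^22\theta_{23}\cos^2\delta=(1+4\xi)(1-2s)^2\cos^22\theta_{23}.
$$

Add to it the identity $9P_{e1}P_{e2}\,s\sin^22\theta_{23}\sin^2\delta=36J^2$. The result is

$$
36J^2=9sP_{e1}P_{e2}-c_{13}^4\,[1+(4-9s)\xi]\cos^22\theta_{23}.
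$$

Eliminating $\theta_{23}$ from $Y$, we obtain

$$
Y=27\,\frac{s(1-2s)^2+4J^2/\xi}{1+(4-9s)\xi}.\tag{2.10}
$$

We now allow $\theta_{23}$ and $\delta$ to take any values satisfying (2.2). The other quantities range over

$$
\begin{gathered}
0.286\le s_{12}^2\le0.322,\qquad 0.0204\le s_{13}^2\le0.0241,\qquad 72\le\Delta m_{21}^2\le77,\\
2460\le\Delta m_{31}^2\le2570\ \ \text{(normal)}\qquad\text{or}\qquad \Delta m_{31}^2\le-2370\ \ \text{(inverted)},
\end{gathered}\tag{2.11}
$$

with the splittings in meV². This region contains the $3\sigma$ ranges of the fit quoted in (1.2) and of [4].

**Theorem 2.** *Throughout (2.11) the following statements hold.*

*i) Equation (2.3) has exactly one root in $(-1/t,0)$, called A, and exactly one below $-1/t$, called D. If $|U_{e1}|^2>2/3$, as the central values indicate, it also has exactly one root B in $(0,1)$ and one root C above $1$. It never has more than one root in either of these two intervals. Root C gives inverted ordering, and the others give normal ordering.*

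*ii) For every root, $\lambda_1\lambda_2<0$ and the lightest mass exceeds $0.5$ meV.*

*iii) For root A, $0.5\ {\rm meV}<m_1<9.5\ {\rm meV}$.*

*Proof.* In (2.11) we have $0.057<t<0.176$. The lower bound on $Y$ follows from (2.10) with $J=0$, and the upper bound from $Y\le3s(2-3s)/\xi$:

$$
0.283<Y<2.32 .\tag{2.12}
$$

By (2.9), $F$ is monotonic on each of four intervals:

- On $(-\infty,-1/t)$ it rises from $-(1-t)/t^3<0$ to $+\infty$.
- On $(-1/t,0)$ it falls from $+\infty$ to $0$.
- On $(0,1)$ it rises from $0$ to $F(1)$.
- On $(1,\infty)$ it falls from $F(1)$ to $-(1-t)/t^3$.

Now $\xi F(1)=1-(1+t)^{-2}$, while $\xi Y\le1-(1-3s)^2$. So $Y<F(1)$ whenever $(1+t)(1-3s)>1$, which is the inequality $|U_{e1}|^2>2/3$. This gives the count of roots.

For $0<\rho<1$, (2.9) gives

$$
F(\rho)\le F(-\rho)=\int_0^\rho\frac{12v(1+v)}{(1-tv)^5}\,dv ,
$$

and the integral increases with both $\rho$ and $t$. At $t=0.176$ we have $F(-0.19)<0.274$, and at $t=0.057$ we have $F(-0.52)>2.42$. Comparison with (2.12) shows that

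$$
|R|>0.19\ \ \text{for every root},\qquad |R|<0.52\ \ \text{for A}.\tag{2.13}
$$

Since $|\Delta m^2_{21}/\Delta m^2_{31}|<0.033$, the condition $d^2>0$ in (1.7) selects normal ordering for $R<1$ and inverted ordering for $R>1$. This completes i).

Suppose that $\lambda_1\lambda_2\ge0$. Then $|R|\le(m_2-m_1)/|m_3-m_1|$. For normal ordering this is at most $(\Delta m_{21}^2/\Delta m_{31}^2)^{1/2}<0.177$, and for inverted ordering it is below $0.033$. Both contradict (2.13), so $\lambda_1\lambda_2<0$.

For normal ordering,

$$
|R|\le\frac{m_1+m_2}{m_3-m_1}=\frac{(m_1+m_2)(m_1+m_3)}{\Delta m^2_{31}},
$$

with equality for A. The right side increases with $m_1$. Throughout (2.11) it is below $0.19$ at $m_1=0.5$ meV and above $0.52$ at $m_1=9.5$ meV. This proves iii), and also ii) for normal ordering.

For C, the numerator of $F$ is negative when $R\ge1.7$. Hence $2m_1/(m_1+m_3)<R<1.7$, which gives $m_3>0.17\,m_1>8$ meV. ∎

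In particular, no choice of the five parameters fits the data with all eigenvalues positive, as was assumed in [1]. The spectrum (1.16) belongs to root A.

The table gives the lightest mass and the sum of the masses, in meV, from (2.3) and (1.7). It uses the central values (1.2), with $\Delta m_{31}^2=-2452\ {\rm meV}^2$ for C.

| $s_{23}^2$ | $\delta$ | $Y$ | A | B | C | D |
|---|---|---|---|---|---|---|
| 0.50 | 270° | 0.998 | 5.3; 65.9 | 20.5; 96.9 | 26; 139 | 148; 453 |
| 0.55 | 234° | 0.778 | 4.4; 64.5 | 14.6; 83.9 | 21; 130 | 148; 453 |
| 0.5845 | 180° | 0.369 | 1.9; 60.9 | 6.0; 67.0 | 16; 121 | 148; 453 |

Reversing $\eta$ reverses $\delta$. Changing the octant of $\theta_{23}$ reverses $\cos\delta$. Neither change affects the masses.

Cosmology favours A. The 95% limits on the sum are about 64 meV or lower in $\Lambda$CDM, which presses on (1.16) and on any other spectrum allowed by oscillations. With evolving dark energy the limit relaxes to 166 meV [15].

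## 3. Two-Parameter Forms

The exact solution points to two simple forms in which the two mass splittings fix everything else.

**Form I.** Add to (1.8) the condition

$$
m_0=2b-a .\tag{3.1}
$$

Then $\lambda_i=b(y_i+3-k)$, and so

$$
\frac{\Delta m_{21}^2}{\Delta m_{31}^2}=\frac{\Delta\,(w-7)}{(w-y_1)(y_1+6+u)},\qquad y_1=\frac{1-u+\Delta}2 .\tag{3.2}
$$

The measured ratio $0.02964$ gives $w=7.648$, with $a=27.4$ meV and $b=7.31$ meV. Equations (1.12)–(1.14) then predict all three angles and the phase.

**Form II.** Take instead

$$
a:b:c=6:2:1,\qquad\eta=-\pi/2,\tag{3.3}
$$

with $c>0$ and $m_0$ free. In units of $c$, (1.4) is $x^3-18x^2+60x-24$. Its roots are

$$
(x_1,x_2,x_3)=(3.76850,\ 0.46253,\ 13.76897).
$$

The three values of $L_{\ell\ell}-\frac23A$ are $(-3,2,1)$. Equations (1.5) and (1.6) then fix the mapping matrix independently of the masses:

$$
P=\begin{pmatrix}0.6753&0.3018&0.0229\\0.1054&0.3544&0.5403\\0.2193&0.3438&0.4368\end{pmatrix},\qquad J=-0.0273 .\tag{3.4}
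$$

Here $R=-0.3306$, and (1.7) gives $c=4.54$ meV and $m_0=-12.1$ meV.

The predictions are collected below.

| | (1.8) | Form I | Form II | $2\sigma$ range of [4] |
|---|---|---|---|---|
| free parameters | 3 | 2 | 2 | |
| $s_{12}^2$ | 0.3044 | 0.3048 | 0.3089 | 0.2922–0.3149 |
| $s_{13}^2$ | input | 0.0230 | 0.0229 | 0.0210–0.0232 |
| $s_{23}^2$ | 0.5 | 0.5 | 0.553 | 0.454–0.576 |
| $\delta$ | 270° | 270° | 233° | 155°–278° |
| $m_1$ (meV) | 5.4 | 5.5 | 5.0 | |
| $\sum m_i$ (meV) | 66.0 | 66.2 | 65.4 | |

Every predicted oscillation parameter lies within its $2\sigma$ range. For Form II, each also lies within about $1.1\sigma$ of (1.2). The least comfortable entry is $\delta=270^\circ$, which is $1.9\sigma$ from the best fit of [4].

Modular seesaw models compatible with JUNO have been found with three continuous parameters [16]. The two-parameter forms known to us are versions of the Littlest Seesaw with a fixed phase [8], and they predict $s_{12}^2=0.318$, outside the $2\sigma$ range. Forms I and II bring $\theta_{12}$ inside that range with the same number of parameters.

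Two limitations should be stated. The comparison uses one-dimensional intervals and is not a joint likelihood fit. Also, the choices (1.8), (3.1) and (3.3) were made with the data known, and we have not derived them from a dynamical model.

Theorems 1 and 2 do not depend on those choices. A measurement of $\theta_{23}$ and $\delta$ off the curve (2.8), such as $\theta_{23}<45^\circ$ together with $\cos\delta<0$, would exclude the operator (1.1) for all values of its parameters.
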